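# Emergent Coordination in Hierarchical Minority Games: Rigorous Bounds and an Exact Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Földy, Somogyvári and Érdi indicated that $N'$ Minority Games, coupled only through the sum of their outcomes, can become coordinated. We prove this for large groups with fixed memory. The mean square of the sum equals $N'$ for independent games. With true histories and a finite learning rate, we show that at suitable couplings it stays at least of order $N'^{\,2-2\varepsilon}$. With random local histories we determine it up to logarithms for deterministic agents. At one learning rate we find it exactly, on both sides of a phase transition.

## 1 INTRODUCTION

In this paper the hierarchical Minority Game (MG) of Földy, Somogyvári and Érdi [1] is treated analytically. In that model $N'$ groups of $N$ agents each play an MG [2]. The outcomes of the groups form a higher game, which enters the scores with a weight $C$. The main finding of [1] is numerical. The waste $\sigma_{mu}^2$ of the higher game has the coin-tossing value $N'$ at $C=1/N'$, and a larger value at $C=1$.

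A basic question about a hierarchy is whether parts that never observe one another can be brought into step from above. To answer it here, one needs to know whether the effect survives in large systems, how strong it becomes and where it sets in. Let $\Gamma$ be the learning rate and $M$ the memory, and put $L=2^{M/2}$. We prove three results.

1. With true histories, $\Gamma N<4$ and $\Gamma CN'\sqrt N\ge N'^{\,\varepsilon}$, large systems satisfy $\sigma_{mu}^2\ge\delta N/C^2$ in arbitrarily long runs. This reaches the order $N'^{\,2-2\varepsilon}$, while the largest possible value is $N'^2$.
2. With $\Gamma=\infty$ and random local histories, $\sigma_{mu}^2/N'$ is of order $N/C$, up to logarithms, in a range that includes $C=1$.
3. With $\Gamma N=2$ and random local histories there is a phase transition at $CN'=(2L-1)\sqrt{\pi N/2}$. We compute $\sigma_{mu}^2$ in both phases.

The single MG has been analyzed by replicas [3] and by generating functionals [4]. That work mostly uses the random histories introduced by Cavagna [5]. Overlapping local games, without a game between the groups, have recently been treated by an approximate replica calculation [6]. We know of no earlier analytical result on the model of [1].

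Three known ideas are used below. The description of a crowded game by one accumulated payoff per history appears in the work of Wong, Lim and Gao [7]. The period-two instability of a single game above a critical learning rate is due to Marsili and Challet [8]. Our first proof adapts the principle behind the data-rate theorem [9], that a few bits of feedback per step cannot stabilize a strongly unstable noisy system.

## 2 HIERARCHICAL FORM of the MG

Write $n=N'\ge3$, and let $n$ and $N$ be odd. The memory $M=2m\ge2$ is fixed. Put
$$L=2^m,\qquad p=1/L,\qquad P=2^M,\qquad \kappa=2^{-P}.$$
Let $A_j$ be the sum of the actions in group $j$. Its *vote* is $v_j=\operatorname{sgn}A_j$, and $S=\sum_jv_j$.

The history of group $j$ is $\mu_j=(\lambda,\nu_j)$. The *global word* $\lambda$ lists the last $m$ values of $-\operatorname{sgn}S$. The *local word* $\nu_j$ lists the last $m$ values of $-v_j$. This gives the $L^{n+1}$ states counted in [1], and we call it the game with *true histories*. In the game with *random local words*, the $\nu_j(t)$ are independent and uniform, while $\lambda$ remains the true global word.

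Each agent has two tables $a^\mu_{ijs}$, $s=\pm1$, of independent fair signs. She plays table $s$ with probability proportional to $e^{\Gamma U_{ijs}}$. As usual, each table is scored by the action that it prescribes:
$$U_{ijs}(t+1)=U_{ijs}(t)-a_{ijs}^{\mu_j(t)}\big(A_j(t)+CS(t)\big),\qquad C>0 .$$
We write $U_{ijs}=\sum_\mu a^\mu_{ijs}X_j^\mu$. One step then changes a single entry of $X_j\in\mathbb R^P$:
$$X_j^{\mu_j}\ \longrightarrow\ X_j^{\mu_j}-A_j-CS. \tag{1}$$
Unless stated otherwise, $X(0)=0$ as in [1]. The waste of the higher game in a run of length $t$ is
$$\sigma_{mu}^2(t)=\frac1t\sum_{\tau<t}\mathbb E\,S(\tau)^2 .$$
The wastes $\sigma_j^2$ and $\sigma_{eu}^2$ are defined in the same way from $A_j$ and $\sum_jA_j$.

Let $\rho_j$ be the $\ell^1$ distance between the empirical law of the pairs of tables in group $j$ and the uniform law on all $4^P$ pairs. Then $N\rho_j^2$ has mean at most $4^P$, and its variance is bounded uniformly in $N$. We call the tables *typical* if
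$$\frac1n\sum_jN\rho_j^2\le2\cdot4^P .$$
This has probability tending to one as $n\to\infty$. A group is *regular* if $\rho_j\le N^{-1/4}$. For typical tables the fraction of irregular groups is $O(N^{-1/2})$.

The letter $c$ denotes positive constants that depend only on $M$ and on parameters declared fixed. We use the following standard fact several times.

**(F)** A sum of independent $\pm1$ variables with variance $V$ has a unimodal law. By the Berry–Esseen theorem, each of its atoms is at most $c/\sqrt V$.

## 3 RESULTS

### 3.1 Interactions of the elementary with the intermediate level

We first consider one group and omit $j$. Put
$$\xi_i=\tfrac12(a_{i+}-a_{i-}),\qquad \Omega=\tfrac12\sum_i(a_{i+}+a_{i-}).$$
If the agents choose the tables $s_i$, the attendance that history $\mu$ would produce is $A^\mu=\Omega^\mu+\sum_i\xi_i^\mu s_i$.

For $\Gamma<\infty$ let $y=\Gamma X$. Given $y$, the $s_i$ are independent with means $\tanh(\xi_i\cdot y)$. They form an exponential family, so $\partial\,\mathbb E\phi/\partial y^\mu=\operatorname{Cov}(\phi,A^\mu)$ for every function $\phi$ of the choices. Define
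$$\Psi(y)=\Omega\cdot y+\sum_i\log\cosh(\xi_i\cdot y),\qquad x^\mu=\frac{\mathbb EA^\mu}{\sqrt N}=\frac{\partial_\mu\Psi}{\sqrt N}.$$
We write $x_j(t)$ for the bias $x_j^{\mu_j(t)}$ at the current history.

Under the uniform law the $\xi^\mu$ are independent. Each equals $0$ with probability $1/2$ and $\pm1$ with probability $1/4$. Let $\psi$ be odd and nondecreasing, and put $Z=\xi\cdot y-\xi^\mu y^\mu$. Then
$$\operatorname{sgn}(y^\mu)\,\mathbb E_\xi\big[\xi^\mu\psi(\xi\cdot y)\big]=\tfrac14\mathbb E_\xi\big[\psi(Z+|y^\mu|)-\psi(Z-|y^\mu|)\big]\ge\kappa\,\psi(|y^\mu|). \tag{2}$$
The inequality keeps only the event that all other components of $\xi$ vanish.

**Lemma 1.** *For each $b$ there is $q(b)>0$ such that the following holds for $N\ge N_0(b)$, in any regular group with $|x^\mu|\le b$.*

*(a) Each sign of $A^\mu$ has probability at least $q(b)$, and $\operatorname{Cov}(\operatorname{sgn}A^\mu,A^\mu)\ge q(b)\sqrt N$.*

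*(b) If $\mu'\ne\mu$ and $|\phi|\le1$, then $|\operatorname{Cov}(\phi(A^\mu),A^{\mu'})|\le cN^{1/4}$, with $c$ independent of $b$.*

*Proof.* By (2) with $\psi=\tanh$, we have $\kappa\tanh|y^\mu|\le\rho+b/\sqrt N$. Hence $|y^\mu|\le cN^{-1/4}$. The agents with $\xi_i=\pm e_\mu$ alone give
$$\operatorname{Var}A^\mu\ge(\kappa-\rho)N\operatorname{sech}^2y^\mu\ge\kappa N/2 .$$
By the Berry–Esseen theorem, both $A^\mu>\sqrt N$ and $A^\mu<-\sqrt N$ have probability bounded below in terms of $b$. Part (a) follows, because for an independent copy $\tilde A$ of $A$,
$$\operatorname{Cov}(\operatorname{sgn}A,A)=\tfrac12\mathbb E\big[(\operatorname{sgn}A-\operatorname{sgn}\tilde A)(A-\tilde A)\big].$$
This formula also shows that the covariance is nonnegative in every state of every group.

For (b), note first that
$$N^{-1}\operatorname{Cov}(A^\mu,A^{\mu'})=\mathbb E_\xi\big[\xi^\mu\xi^{\mu'}\operatorname{sech}^2(\xi\cdot y)\big]+O(\rho)=O(N^{-1/4}).$$
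Indeed, the expectation vanishes at $y^\mu=0$ and is 1-Lipschitz in $y^\mu$. Next put $A_{-i}=A^\mu-\xi_i^\mu s_i$ and $d_i=\frac12\mathbb E[\phi(A_{-i}+1)-\phi(A_{-i}-1)]$. Then
$$\operatorname{Cov}(\phi(A^\mu),A^{\mu'})=\sum_i\xi_i^\mu\xi_i^{\mu'}\operatorname{Var}(s_i)\,d_i .$$
By (F), the law of a sum with variance of order $N$ has first differences of $\ell^1$ norm $O(N^{-1/2})$. Splitting the sum into two such sums shows that its second differences have norm $O(1/N)$.

Remove two agents $i,k$ with $\xi_i^\mu\xi_k^\mu\ne0$ from $A^\mu$, and call the remainder $W$. Both $d_i$ and $d_k$ lie between $\frac12\mathbb E[\phi(W+2)-\phi(W)]$ and $\frac12\mathbb E[\phi(W)-\phi(W-2)]$. Thus $d_i=d+O(1/N)$ for a common $d=O(N^{-1/2})$. The covariance is therefore $d\operatorname{Cov}(A^\mu,A^{\mu'})+O(1)=O(N^{1/4})$. ∎

The next lemma shows that large biases can be sustained only by the upper level.

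**Lemma 2.** *Fix $\gamma<4$. For typical tables, large $N$, $\Gamma N\le\gamma$ and $t\ge1/(\Gamma N)$,*
$$\frac1{nt}\sum_{\tau<t}\ \sum_{j\ \mathrm{regular}}\mathbb E\,x_j(\tau)^2\le c_1\Big(1+\frac{C^2\sigma_{mu}^2(t)}N\Big).$$

*Proof.* In a regular group put $a=A/\sqrt N$ and $b=CS/\sqrt N$. Since $\partial_\mu^2\Psi\le N(\frac12+\rho)$, one step changes $\Psi$ by at most
$$-\Gamma N\big[x(a+b)-\theta(a+b)^2\big].$$
Here $\theta$ is any fixed number in $(\gamma/4,1)$, and $N$ is large. We have $\mathbb E\,xa=\mathbb Ex^2$ and $\mathbb Ea^2\le\mathbb Ex^2+1$. By Young's inequality, the bracket has mean at least $\frac12(1-\theta)\mathbb Ex^2-c(1+\mathbb Eb^2)$.

Also $\Psi(0)=0$ and $|\Omega^\mu|\le\rho N$. The inequality $\log\cosh y+\beta y\ge-\beta^2$, valid for $|\beta|\le1$, gives
$$\Psi(y)\ge\sum_\mu\Big(\Omega^\mu y^\mu+\frac{\kappa N}2\log\cosh y^\mu\Big)\ge-\frac{2P}\kappa N\rho^2 .$$
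Sum the increments over time and over the regular groups, and use typicality. ∎

**Lemma 3.** *Let $\Gamma=\infty$, $\rho\le\kappa/2$ and $X^\mu\ne0$. Then $A^\mu\operatorname{sgn}X^\mu\ge\kappa N/2$, however ties are broken.*

*Proof.* Apply (2) to $X$ with $\psi=\operatorname{sgn}$. The numbers $Z\pm|X^\mu|$ cannot both vanish, so the bound survives if each tie is broken in the least favourable way. Under the uniform law, $a_+^\mu+a_-^\mu$ has mean zero. Passing to the empirical law costs at most $\rho$ per agent. ∎

### 3.2 Interactions of the intermediate with the upper level

The strength of the feedback through the upper level is measured by
$$K=\Gamma Cn\sqrt N .$$

**Theorem 1.** *Consider the game with true histories and $\Gamma<\infty$.*

*(a) Fix $\varepsilon>0$ and $\gamma<4$. There are $\delta>0$, $T$ and $N_0$, depending only on $M,\varepsilon,\gamma$, with the following property. If the tables are typical, $N,n\ge N_0$, $\Gamma N\le\gamma$ and $K\ge n^\varepsilon$, then for any initial histories*
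$$\sigma_{mu}^2(t)\ge\delta\,\frac N{C^2}\qquad\text{for all }t\ge\max\{T,1/(\Gamma N)\}.$$

*(b) If $K\le K_0$ and the initial local words are independent and uniform, then the average of $\sigma_{mu}^2(t)$ over the tables is at most $c(t,K_0)\,n\log n$.*

For example, keep $\Gamma N<4$ fixed. The coupling $C=\sqrt N\,n^{\varepsilon-1}$ gives $\sigma_{mu}^2\ge\delta n^{2-2\varepsilon}$. The coupling $C=\sqrt N/n$ gives $O(n\log n)$ in a run of any fixed length. The value $C=1$ is covered by taking $N$ of order $n^{2-2\varepsilon}$.

The mechanism is the following. A fluctuation of $S$ is stored by all groups under the current global word. When that word returns, a positive fraction of the groups read the stored value and vote against it together.

*Proof of (a).* We may assume $\varepsilon\le1/2$. Fix an integer $T>2(L+m)/\varepsilon$ and put $B=16c_1T$. Let $h=KS/n$, so that (1) changes $y_j^{\mu_j}$ by $-\Gamma A_j-h/\sqrt N$. Call a window of $T$ consecutive steps *calm* if at each of its steps
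$$|h|\le h_0\qquad\text{and}\qquad\frac1n\sum_{j\ \mathrm{regular}}x_j^2\le B. \tag{3}$$

*Claim.* For a suitable constant $h_0\in(0,1)$ and large $N,n$, a window is calm with probability at most $1/2$, whatever the state at its start.

The claim implies the theorem. Put $\Sigma=C^2\sigma_{mu}^2(t)/N$, and assume $\Sigma\le1$, since otherwise we are done. The run contains at least $t/(2T)$ disjoint windows. So the expected fraction of steps violating (3) is at least $1/(4T)$. Since $h^2\le16C^2S^2/N$, Markov's inequality and Lemma 2 give
$$\frac1{4T}\le\frac{16\Sigma}{h_0^2}+\frac{2c_1}B .$$
Hence $\Sigma\ge h_0^2/(128T)$.

To prove the claim, fix the state at the start of the window and number its steps $0,\dots,T-1$. A large integer $b_*$, depending only on $M,B,T$, is chosen in Step 4. We set
$$h_0=\min\Big\{\frac1{2T},\ \frac B{2T^2b_*^2}\Big\}.$$
An irregular group is counted as having $|x|=\infty$.

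*Step 1: driven groups.* Prescribe the global signs $w\in\{\pm1\}^T$ and the values $h\in\mathbb R^T$ from outside. Let each group run with its own random numbers and its true local word. The groups are then independent. Let $\mathbb P^{w,h}$ be the law of a uniformly chosen group, and put $f_t(w,h)=\mathbb E^{w,h}v(t)$.

The probability of a sequence of attendances is a product of conditional probabilities. In the factor for time $u>\tau$, the number $h_\tau$ enters only through a shift of $y^{\mu(\tau)}$ by $-h_\tau/\sqrt N$. So for any function $\Phi$ of the group and of $A(0),\dots,A(t)$,
$$\frac{\partial\,\mathbb E^{w,h}\Phi}{\partial h_\tau}=-\frac1{\sqrt N}\sum_{u=\tau+1}^t\mathbb E^{w,h}\operatorname{Cov}_u\big(\phi_u(A^{\mu(u)}),A^{\mu(\tau)}\big). \tag{4}$$
Here $\operatorname{Cov}_u$ is conditional on the group and its attendances before $u$. The function $\phi_u(a)$ is the conditional mean of $\Phi$ given these data and $A(u)=a$. If $|\Phi|\le1$, each $u$ contributes at most $1$ in modulus, so the derivative is bounded by $T$.

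*Step 2: admissible sequences.* There are $(n+1)^T$ possible sequences $z=(z_0,\dots,z_{T-1})$ of values of $S$. Each defines an input $w=\operatorname{sgn}z$, $h(z)=Kz/n$. Put $r_n=c\sqrt{(\log n)/n}$, with $c$ large. Call $z$ *admissible* if, for all $t<T$ and all integers $1\le b\le b_*$,
$$|h_t(z)|\le h_0,\qquad\Big|\frac{z_t}n-f_t(w,h(z))\Big|\le r_n,\qquad\mathbb P^{w,h(z)}\big(|x(t)|>b\big)\le\frac{2B}{b^2}.$$

Run all these driven systems with the random numbers of the actual game. Let $\mathcal G$ be the event that, in all of them, the averages over $j$ of $v_j(t)$ and of $\mathbf 1\{|x_j(t)|>b\}$ lie within $r_n$ of their means. Hoeffding's inequality and a union bound give $\mathbb P(\mathcal G)\ge1-1/n$. The actual game coincides with the system driven by its own sequence $S$. So on $\mathcal G$, for large $N$ and $n$, the sequence of a calm window is admissible.

Let $z$ be admissible and let $h\in[-h_0,h_0]^T$. For given attendances, replacing $h(z)$ by $h$ moves $x(t)$ by at most $2Th_0\le1$, since the second derivatives of $\Psi$ are bounded by $N$. By (4), the replacement changes the probability of a set of attendance sequences by at most $2T^2h_0$. Therefore
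$$\mathbb P^{w,h}\big(|x(t)|>b+1\big)\le3B/b^2\qquad(1\le b\le b_*). \tag{5}$$

*Step 3: the response at a return.* Keep $w$ and $h$ as in (5). The signs $w$ determine all global words in the window. Let $\tau^+$ be the first later time in the window with the same global word as $\tau$, and let $\tau^+=\infty$ if there is none. Call $\tau$ *free* if $\tau^+<m$ or $\tau^+=\infty$. There are at most $L+m$ free times.

Let $\tau$ be not free, and put $t=\tau^+$ and $\beta=T(cN^{-1/4}+3B/b_*^2)$. We show that
$$\Big|\frac{\partial f_t}{\partial h_{\tau'}}\Big|\le\beta\quad\text{if }\tau'^+>t,\qquad\qquad\frac{\partial f_t}{\partial h_\tau}\le-\eta+\beta, \tag{6}$$
where $\eta>0$ depends only on $M$ and $B$.

Use (4) with $\Phi=v(t)$. By Lemma 1(b) and (5), the terms in which the two histories differ contribute at most $\beta$ in total. If $\tau'^+>t$, all terms are of this kind. For $h_\tau$ the only other contribution comes from $u=t$, on the event $\nu(t)=\nu(\tau)$. There it equals $-\operatorname{Cov}_t(\operatorname{sgn}A,A)/\sqrt N$, which is never positive.

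The event $\nu(t)=\nu(\tau)$ requires each of the votes at times $t-m,\dots,t-1$ to equal a value known before that vote is cast. Put $q_0=1$. For $k=0,\dots,m$, choose an integer $b_k$ with $3B/b_k^2\le q_k/2$, and put
$$q_{k+1}=q(b_k+1)\,q_k/2 .$$
We require $b_*\ge\max_k b_k$. By (5), Lemma 1(a) and induction, the first $k$ of these votes are as required with probability at least $q_k$. One more application at time $t$, with the covariance bound of Lemma 1(a), gives (6) with $\eta=q_{m+1}$.

*Step 4: rigidity.* Let $z,z'$ be admissible sequences with the same signs and the same values at the free times. Put $d=h(z)-h(z')$, which vanishes at the free times. By admissibility,
$$|f_t(w,h(z))-f_t(w,h(z'))|\le\|d\|_\infty/K+2r_n .$$
Integrate (6) along the segment from $h(z')$ to $h(z)$, and bound the remaining derivatives by $T$. If $\beta\le\eta/2$, then for every $\tau$ that is not free,
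$$\frac\eta2|d_\tau|\le T\sum_{\tau':\ \tau'^+<\tau^+}|d_{\tau'}|+\Big(T\beta+\frac1K\Big)\|d\|_\infty+2r_n .$$
Distinct times have distinct returns, so this system is triangular in the order of the returns. Induction in that order gives
$$\|d\|_\infty\le\Lambda\Big[\Big(T\beta+\frac1K\Big)\|d\|_\infty+2r_n\Big],\qquad\Lambda=\frac2\eta\Big(1+\frac{2T}\eta\Big)^T .$$
The constant $\Lambda$ does not depend on $b_*$. Choose $b_*$, and then $N$ and $n$, so large that $\Lambda(T\beta+1/K)\le1/2$. This also ensures $\beta\le\eta/2$. We obtain
$$\|z-z'\|_\infty\le4\Lambda nr_n/K .$$
So the admissible sequences lie in at most $2^T(n+1)^{L+m}$ cubes of side $c\sqrt{n\log n}/K$. These cubes are determined by the state at the start of the window.

*Step 5: noise.* The second condition in (3) is decided before the votes of that step. When it holds, at least $n/3$ groups are regular and have $|x_j|\le\sqrt{2B}$. By Lemma 1(a) and (F), each value of $S$ then has conditional probability at most $c/\sqrt n$. Hence the probability that the window is calm and its sequence lies in a given cube is at most
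$$\Big(\frac{c\sqrt{\log n}}K+\frac c{\sqrt n}\Big)^T\le n^{-\varepsilon T/2}.$$
Altogether the window is calm with probability at most $1/n+2^T(n+1)^{L+m}n^{-\varepsilon T/2}$. This tends to zero by the choice of $T$, which proves the claim. ∎

*Proof of (b).* Use the driven system with $T=t$, and include the tables and the initial local words in its randomness. Replace $a^{(\lambda,\nu)}$ by $-a^{(\lambda,-\nu)}$ and negate the initial local word. At $h=0$ this preserves the scores and reverses all votes, so $f_u(w,0)=0$. By (4) and the concentration bound of Step 2, with probability at least $1-1/n$,
$$|S(u)|\le nr_n+tK_0\sum_{\tau<u}|S(\tau)|\qquad\text{for all }u<t .$$
Iterate this inequality, and use $S^2\le n^2$ on the exceptional event. ∎

We now turn to deterministic agents, as in the simulations of [1], and take the local words to be random. We start from entries $X_j^\mu(0)\notin\mathbb Z+C\mathbb Z$, which may be arbitrarily small. Then no entry ever vanishes. We also assume $\rho_j\le\kappa/2$ for all $j$. By Hoeffding's inequality, this has probability tending to one when $\log n=o(N)$.

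Brackets $\langle\cdot\rangle$ denote limits of expected time averages, along any sequence of run lengths $t\to\infty$ for which the limits exist. We write $\sigma^2=\sigma_{mu}^2=\langle S^2\rangle$. By Lemma 3,
$$\bar A:=\frac1n\sum_j\langle|A_j|\rangle\ge\frac{\kappa N}2 .$$

**Theorem 2.** *Let $\Gamma=\infty$, under the assumptions just stated. If $n\to\infty$ with $N/C=o(\sqrt n)$, then*
$$(1-o(1))\,\frac{\bar A}{(2L-1)\,C}\ \le\ \frac{\sigma_{mu}^2}n\ \le\ c\Big(\frac NC+\log n\Big)\log n .$$

In particular, let $C=1$ and $\log n\ll N\ll\sqrt n$. Then the waste exceeds the random value by a factor between constant multiples of $N$ and $N\log n$.

*Proof of the lower bound.* Call the $nL$ entries $X_{j\nu}=X_j^{(\lambda,\nu)}$ the *block* of $\lambda$. For the current block put $D=p\sum_{j,\nu}\operatorname{sgn}X_{j\nu}$. A superscript $+$ now marks a value in the same block after the step.

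By Lemma 3, $v_j=\operatorname{sgn}X_{j\nu_j}$, so $D$ is the conditional mean of $S$. Also $D^+$ is the value of $D$ at the next visit to the block. Thus
$$\sigma^2-n\le\langle SD\rangle=\langle D^2\rangle=\langle(D^+)^2\rangle\le\sigma^2. \tag{7}$$

Let $X$ be the entry read by group $j$, and put $v_j^+=\operatorname{sgn}X^+$. Say that the group *crosses* if $v_j^+\ne v_j$. Checking the two cases in (1) gives
$$|X^+|\le|X|-|A_j|-Cv_j^+S+2N\,\mathbf 1\{j\text{ crosses}\}.$$
Moreover $\sum_jv_j^+=S+L(D^+-D)$. Let $\chi$ be the number of crossings in a step. We sum over groups and time. Since $\sum|X|\ge0$, we get from (7)
$$n\bar A\le CL\langle S(D-D^+)\rangle-C\sigma^2+2N\langle\chi\rangle\le(2L-1)C\sigma^2+2N\langle\chi\rangle. \tag{8}$$

Call a group *mixed* if its entries in the current block have both signs. A crossing by an unmixed group makes it mixed in that block. So in the long run at least half of all crossings are made by mixed groups. We count these in two cases.

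- If $C|S|>N$, every crossing group has $v_j=\operatorname{sgn}S$, so $\chi=L|D-D^+|/2$. Such steps contribute at most $L\sigma$ on average.
- Suppose there are $k\ge1$ mixed groups. Then $S$ has conditional variance at least $2pk$. By (F), the event $C|S|\le N$ has probability at most $c(1+N/C)/\sqrt k$. Such steps contribute at most $c(1+N/C)\sqrt n$ crossings by mixed groups on average.

Hence $\langle\chi\rangle\le2L\sigma+o(n)$. If $\sigma\le n^{3/4}$, the last term of (8) is $o(nN)=o(n\bar A)$, and the bound follows. If $\sigma>n^{3/4}$, then $\sigma^2/n>\sqrt n\gg\bar A/C$, and the bound holds again. ∎

*Proof of the upper bound.* The idea is that large values of $S$ spread the entries out, while the local games can gather them only at a bounded rate. Put $g=CS$. For the current block define the convex function
$$F(u)=p\sum_{j,\nu}|X_{j\nu}-u| .$$
Its slopes lie in $[-n,n]$, and $F'(0)=-D$. Let
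$$\Delta=\sup_u\Big|\sum_j\operatorname{sgn}(X_{j\nu_j}-u)-p\sum_{j,\nu}\operatorname{sgn}(X_{j\nu}-u)\Big| .$$
Symmetrization and Doob's inequality give $\mathbb E\Delta^2\le cn$. Integrating the sum of signs from $u$ to $u+g$, and using $|A_j|\le N$, we get
$$\big|F^+(u)-(1-p)F(u)-pF(u+g)\big|\le|g|\Delta+nN\qquad\text{for all }u. \tag{9}$$
Let $J$ be the total increase of the slope of $F$ on the closed interval between $0$ and $g$. Put $\mathcal E=\sigma\sqrt n+n+nN/C$. We have $F(g)-F(0)\le-gD+|g|J$ and $F\ge0$. So the time average of (9) at $u=0$ gives
$$\langle SD\rangle\le\langle|S|J\rangle+c\,\mathcal E. \tag{10}$$

We also need a bound on the growth of $F$. Let $H(t)$ be the sum of $g$ over the visits to the block before time $t$. Given the past, $|\operatorname{Cov}(S,\mathbf 1\{\nu_j=\nu\})|\le1$, since only $v_j$ depends on $\nu_j$. The martingale law of large numbers gives
$$|X_{j\nu}(t)+pH(t)|\le(N+C)t+o(t)\qquad\text{almost surely}.$$
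If $p|H|$ exceeds the right side, every entry has the sign of $-H$, and so does $g$. Hence $p|H(t)|\le(N+C)t+o(t)$, and
$$F(0)\le2n(N+C)t+o(t). \tag{11}$$
Since $F(0)/t$ is bounded, this also holds in the mean.

For $|r|\le n$ define
$$\Phi_r=\inf_u\,[F(u)-ru],\qquad G_r(u)=F(u)-ru-\Phi_r\ge0,\qquad V=\int_{-n}^n\frac{\Phi_r\,dr}{|r|+\sqrt n}.$$
Up to the error in (9), one step changes $\Phi_r$ by
$$prg+\inf_u\big[(1-p)G_r(u)+pG_r(u+g)\big].$$
The first term is odd in $r$ and does not contribute to $V$. The second is nonnegative.

On one closed half $I$ of the interval between $0$ and $g$, the slope of $F$ increases by at least $J/2$. Take $r$ in the middle half of that range of slopes. These $r$ form a set of length at least $J/4$. They satisfy
$$|r|\le|D|+J,\qquad G_r(u)\ge\tfrac J8\operatorname{dist}(u,I).$$
The distances of $u$ and $u+g$ from $I$ add up to at least $|g|/2$. So for these $r$ the infimum is at least $pJ|g|/16$. Consequently
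$$V^+-V\ge\frac{p\,|g|J^2}{64(|D|+J+\sqrt n)}-c\,(|g|\Delta+nN)\log n .$$
Since $V\le cF(0)\log n$, averaging and using (11) give
$$\Big\langle\frac{|S|J^2}{|D|+J+\sqrt n}\Big\rangle\le c\,\mathcal E\log n .$$
Finally,
$$J\le\frac{|D|+\sqrt n}2+\frac{3J^2}{|D|+J+\sqrt n}.$$
Insert this in (10) and use (7). The result is $\sigma^2\le\frac12\sigma^2+c\,\mathcal E\log n$. Solving this quadratic inequality gives the upper bound. ∎

### 3.3 Interactions of the elementary with the upper level

At the learning rate $\Gamma=2/N$ the loop between the agents and the upper level can be solved exactly. We use random local words and average over the tables. We fix $k>0$ and put
$$C=\frac{k\sqrt N}n,\qquad u=\sqrt{\frac2\pi}\,k .$$
The limits are taken in the order $N\to\infty$, $t\to\infty$, $n\to\infty$.

**Theorem 3.** *(a) If $u<2L-1$, then*
$$\frac{\sigma_{mu}^2}n\to1+\frac{u\,(2+3u)}{3\,(1+u)\,(2L-1-u)} .$$

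*(b) If $u>2L-1$, let $r$ be the unique positive solution of $(2L-1)\,r=\operatorname{erf}(kr/\sqrt2)$. Then*
$$\frac{\sigma_{mu}^2}{n^2}\to r^2,\qquad\frac{\sigma_j^2}N\to1+k^2r^2,\qquad\frac{\sigma_{eu}^2}{Nn^2}\to\Big(\frac{kr}{2L-1}\Big)^2 .$$

*Proof. The limit $N\to\infty$.* We have $|x^\mu|\le|\Omega^\mu|/\sqrt N+\sqrt N\|y\|_1$. By induction over any fixed number of steps, $A_j/\sqrt N$ and $\sqrt N\,y_j$ have moments bounded uniformly in $N$. Since $N^{-1}\sum_i\xi_i^\mu\xi_i^{\mu'}\to\frac12\delta_{\mu\mu'}$,
$$x^\mu=\Omega^\mu/\sqrt N+\tfrac12\sqrt N\,y^\mu+o(1).$$
The central limit theorem gives $A_j/\sqrt N=x_j^{\mu_j}+\zeta_j$ in the limit. Here the $\zeta_j(t)$ are independent centered Gaussians of variance $1/2$. Put $\bar v=S/n$. Because $\Gamma N=2$, the old value of the entry cancels in (1), and the dynamics becomes
$$v_j=\operatorname{sgn}(x_j^{\mu_j}+\zeta_j),\qquad x_j^{\mu_j}\ \longrightarrow\ -\zeta_j-k\bar v. \tag{12}$$

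*The limit $t\to\infty$.* Observed at its own visits, each block is a Markov chain with the same transition rule. This chain satisfies Doeblin's condition. To see this, let all groups run twice through the $L$ local words in a fixed order. If all $|\zeta_j|\le1$ in the first pass, all entries end in $[-k-1,k+1]$. If all $\zeta_j>k+1$ in the second pass, then $\bar v=1$ throughout it, and the new entries do not depend on the old ones.

Time averages therefore converge to the stationary means of one block, however the global word divides the time among the blocks. From now on the block is stationary.

*Reduction to a map.* Put $\varphi(z)=\mathbb E\operatorname{erf}(z+\zeta)=\operatorname{erf}(z/\sqrt2)$, and define
$$D=\frac pn\sum_{j,\nu}\operatorname{erf}x_{j\nu},\qquad\alpha=\frac1n\sum_j\operatorname{erf}x_{j\nu_j}-D,\qquad\beta=\bar v-D-\alpha,$$
$$\chi(z)=\frac1n\sum_j\operatorname{erf}(\zeta_j+z)-\varphi(z).$$
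Then (12) gives the exact relation
$$D^+=(1-p)D-p\alpha-p\varphi(k\bar v)-p\chi(k\bar v). \tag{13}$$
The variables $\alpha$, $\beta$ and $\chi(z)$ are averages of conditionally independent, centered, bounded terms. Their $L^q$ norms are $O(n^{-1/2})$ for every finite $q$. The same holds for $\sup_{|z|\le k}|\chi(z)|$, as one sees by integrating $\chi'$. Hence
$$D^+=R(D)+e,\qquad R(d)=(1-p)d-p\varphi(kd),$$
with $\|e\|_q=O(n^{-1/2})$. By Hoeffding's inequality and a finite net of values of $z$, the event $|e|>a$ has probability exponentially small in $n$ for each $a>0$, uniformly in the state.

*Below the threshold.* The slope of $R$ lies in $[1-p-pu,\,1-p]$. For $u<2L-1$ the map is therefore a contraction fixing $0$. By stationarity, $D$ and $\bar v$ are $O(n^{-1/2})$ in every $L^q$. Linearizing (13) gives
$$D^+=(1-p-pu)D-p\big[(1+u)\alpha+u\beta+\chi(0)\big]+O_{L^2}(1/n).$$
By (12), the $L$ entries of a group converge in law to independent copies of $\zeta$. Since $\operatorname{erf}\zeta$ is uniform on $[-1,1]$,
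$$n\,\mathbb E\alpha^2\to\frac{1-p}3,\qquad n\,\mathbb E\beta^2\to\frac23,\qquad n\,\mathbb E\chi(0)^2=\frac13,\qquad n\,\mathbb E\beta\chi(0)\to\frac13 .$$
All other covariances among $D,\alpha,\beta,\chi(0)$ vanish. The equation $\mathbb E(D^+)^2=\mathbb ED^2$ now gives
$$n\,\mathbb ED^2\to\frac{p\,[(1-p)(1+u)^2+2u^2+2u+1]}{3(1+u)(2-p-pu)} .$$
Adding $n\,\mathbb E(\alpha^2+\beta^2)\to1-p/3$ proves (a).

*Above the threshold.* On $d>0$ the function $-R$ is strictly concave. It starts at $0$ with slope greater than $1$, and its slope is always at least $-(1-p)$. Its unique positive fixed point is $r$. It follows that
$$d<-R(d)\le r+(1-p)(r-d)\qquad(0<d<r),$$
$$r-(1-p)(d-r)\le|R(d)|<d\qquad(d>r).$$
So $\ell(d)=\big||d|-r\big|$ strictly decreases under $R$, except at $0$ and $\pm r$.

Fix $0<a<r/2$ and let $I=\{\ell\le a\}$. For large $n$, the probability that $D$ leaves $I$ in one step is at most $e^{-c_an}$, with $c_a>0$. Take $z>0$ small, with $2z^2<c_a$. By compactness of $[-1,1]$, from any state $D$ reaches $I$ or $\{|d|<z^2\}$ within a bounded number of steps, with probability tending to one.

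In the second case, shift the mean of every $\zeta_j$ by $z$ for one step. Under the shifted law, with probability tending to one,
$$-2z^2\le\bar v\le cz,\qquad D^+=(1-p)D-p\varphi(k\bar v+z)+o(1).$$
For small $z$ this implies $2z^2\le|D^+|\le r$. The likelihood ratio of the shift has second moment $e^{2nz^2}$. By the Cauchy–Schwarz inequality, the same event has probability at least $\frac14e^{-2nz^2}$ without the shift. After it $\ell\le r-2z^2$, so the further decrease of $\ell$ carries $D$ into $I$.

There is thus a time $t_0$, independent of $n$, at which $D\in I$ with probability at least $\frac18e^{-2nz^2}$ from any state. The stationary flows into and out of $I$ over $t_0$ steps are equal, so
$$\mathbb P(D\notin I)\le8t_0\,e^{-(c_a-2z^2)n}\to0 .$$
Since $a$ is arbitrary, $|\bar v|\to r$ in probability. At the next visit to the block, $\bar v^+=-\bar v+o(1)$. This proves the first limit in (b).

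By stationarity, the entries that are read have the same mean square as those that are written. By (12) this tends to $\frac12+k^2r^2$. Adding the variance of $\zeta_j$ gives the second limit.

Finally let $Y=(p/n)\sum_{j,\nu}x_{j\nu}$. Then $Y^+=(1-p)Y-pk\bar v+o(1)$ in $L^2$. Hence $W=Y-k\bar v/(2L-1)$ satisfies $W^+=(1-p)W+o(1)$, and $W\to0$ in $L^2$. The average of $A_j/\sqrt N$ over the groups is $Y+o(1)$, which gives the third limit. ∎

## 4 Discussion

We have proved that the coordination seen in [1] occurs in large systems, and we have estimated its size.

First, with true histories the excess over random play is unbounded and does not fade with time. The exponent of $N'$ in $\sigma_{mu}^2$ comes arbitrarily close to $2$ at couplings only slightly above $\sqrt N/N'$.

Second, for deterministic agents with random local words, the waste exceeds the random value by a factor of order $N/C$, up to logarithms. Coordination therefore does not keep growing with the coupling. A very strong global field scatters the scores of the groups, and for $C\ge N$ the factor is at most of order $\log^2N'$.

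Finally, at $\Gamma N=2$ the deviation from random play is positive for every $k>0$, and it diverges at an explicit threshold. Beyond the threshold, a majority of order $N'$ reverses at each return of a global word. The formulas agree qualitatively with [1]. The choice $C=1/N'$ corresponds to $k=N^{-1/2}$ and looks random, while $C=1$ corresponds to $k=N'/\sqrt N$, which grows with the number of groups.

Several cases remain open. Our theorems concern fixed memory and large groups, so they do not cover the limit of fixed $2^M/N$. Nor do they cover $\Gamma=\infty$ together with true local words, which is the combination simulated in [1]. For true histories, the upper bound at weak coupling is proved only for runs of fixed length, and the exact threshold is unknown.
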